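\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\si}{\perp\!\!\!\perp}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf How Many Values Does an Instrument Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An instrument with finitely many values can identify a nonseparable triangular model, even if it merely shifts the location of the endogenous regressors. How accurately the structural function can then be estimated has been an open question. We construct an estimator that makes the residuals as close to independent of the instrument as possible. It attains the minimax pointwise risk, up to a constant, for every smooth first stage, without knowing that first stage. With $d$ regressors, smoothness $s>d$, and a location first stage, the best possible rate is $n^{-s/(2s+2d)}$ if the instrument has $d+2$ values and $(\log n/n)^{s/(2s+d)}$ if it has $d+3$ values. With $d+4$ or more values, almost every such first stage gives $n^{-s/(2s+d)}$, the rate of nonparametric regression without endogeneity.
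\end{abstract}

\section{Introduction}
Empirical work often relies on an instrument that takes only a few values, such as the arms of an experiment or the tiers of a subsidy, while the endogenous regressor is continuous. Finitely many mean restrictions cannot determine an unknown function. The nonparametric IV regression of Newey and Powell (2003) and Darolles et al.\ (2011) is therefore not identified with such an instrument. Point identification in Imbens and Newey (2009) also calls for a continuous instrument.

Torgovitsky (2015) and D'Haultf\oe uille and F\'evrier (2015) showed that a discrete instrument can suffice in a triangular model whose equations are monotone in their unobservables. A binary instrument works when the two conditional distribution functions of the regressor intersect. This condition fails in the textbook first stage, where the instrument shifts the location of the regressor; see Ishihara (2019). For that case, D'Haultf\oe uille and F\'evrier (2015) proved that three values identify the model when the two shifts have an irrational ratio. Their supplement extends the analysis to several regressors.

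This identification argument rests on a dense orbit and on continuity, and it does not say how much data are needed. One may even doubt that it has statistical content, because no sample can reveal whether a ratio is irrational. The work on estimation does not answer the question. Torgovitsky (2017) assumes that the structural function is known up to a finite-dimensional parameter. Dunker et al.\ (2014) and Centorrino et al.\ (2019) allow for discrete instruments in the separable model, and obtain rates under high-level source and identification conditions. Sunada (2026) treats a separable outcome equation with a continuous instrument. Newey and Stouli (2021) restrict the form of the control regression. We know of no rate of convergence for the fully nonparametric model when the first-stage distributions do not intersect, even with one regressor.

In this paper, we determine the minimax rate. Our first result covers any number of regressors, any finite instrument, and any smooth first stage that is monotone in each coordinate. Although the inverse problem is nonlinear, the minimax risk is within a constant factor of the modulus of continuity of a linear difference operator. A single estimator attains this risk for all first stages. No identification condition, source condition, or good starting value is assumed.

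Our second result computes the modulus for location first stages, for every configuration of the shifts. With $d$ regressors, $d+1$ values do not identify the model. With $d+2$ values, the best rate is that of a regression in dimension $2d$. With $d+3$ values, only a logarithm is lost relative to a regression in dimension $d$. With $d+4$ values, nothing is lost, for almost all shifts. Thus, as far as rates are concerned, five arms of an experiment are as good as randomizing a scalar continuous treatment itself.

The construction takes its main idea from Babii and Florens (2017). They observe that the independence process of nonparametric IV residuals fluctuates at the parametric rate, despite ill-posedness, because regularization confines the fit to a smoothness ball over which the residual indicators form a Donsker class. They use this to test separability. We use it to estimate a nonseparable model, by minimizing a weighted residual independence statistic over such a ball. Estimation by minimum distance from independence goes back to Manski (1983), and our choice of weights follows the linear minimax theory of Donoho (1994); see also Armstrong and Koles\'ar (2018). Diophantine approximation is known to govern rates in boxcar deconvolution; see Johnstone and Raimondo (2004) and, for several channels, De Canditiis and Pensky (2006).

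Section~\ref{sec:model} presents two examples and the restriction that we exploit. Section~\ref{sec:est} defines the estimator and characterizes the minimax risk. Section~\ref{sec:values} derives the rates for location first stages, and Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Discrete instruments}\label{sec:model}
\subsection{Motivating examples}
In both examples below, the instrument moves the regressors in the same direction for every unit, so the conditional distribution functions need not intersect.

\begin{example}[Cash transfers]
Households are randomly assigned to one of several transfer amounts. The regressor is total expenditure, and the outcome is the demand for a good, which depends nonseparably on expenditure and tastes. The designer chooses the number of arms and the amounts.
\end{example}

\begin{example}[Production with several inputs]
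Output depends on $d$ inputs and on unobserved productivity. Firms are assigned to one of several subsidy schemes, each of which shifts the logarithms of the inputs by a fixed vector. A linear model needs $d+1$ schemes. We ask how many more are needed to learn the whole production function.
\end{example}

\subsection{An estimable implication}
Let $I=[0,1]^d$ and let $\cZ\subset\R^d$ be a compact box with nonempty interior. We observe $(Y,Z,W)$, where $W\in\{0,1,\dots,K\}$ and
\begin{equation}\label{eq:model}
Y=\Phi(Z,\varepsilon),\qquad Z=Q_W(V),\qquad (\varepsilon,V)\si W.
\end{equation}
The vector $V\in I$ has uniform marginals. Each $Q_w:I\to\cZ$ has the form $Q_w(v)=(Q_{w1}(v_1),\dots,Q_{wd}(v_d))$ with strictly increasing components, so that $V$ is a function of $(Z,W)$. We call $Q=(Q_0,\dots,Q_K)$ the first stage. The function $\Phi(z,\cdot)$ is an increasing bijection of $\R$, with inverse $\Psi(z,\cdot)$. Given $V=v$, the scalar $\varepsilon$ has distribution function $G(\cdot|v)$ and density $g(\cdot|v)$.

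As in Matzkin (2003), we normalize $\Phi(z_0,e)=e$ at a reference point $z_0\in\cZ$. Then $\Phi(z,e)$ is the outcome at $z$ of a unit whose outcome at $z_0$ is $e$. We fix $e$, translate $Y$ so that $e=0$, and estimate
\[
\varphi(z)=\Phi(z,0).
\]

For a candidate $q:\cZ\to\R$, put
\[
\psi_q(z)=\Psi(z,q(z)),\qquad H_w(v;q)=\Pr(Y-q(Z)\le 0\mid V=v,W=w).
\]
Define the linear operator $A$, with values in $L_2(I)^K$, by
\[
(A\psi)_w(v)=\psi(Q_w(v))-\psi(Q_0(v)),\qquad w=1,\dots,K.
\]

\begin{proposition}\label{prop:factor}
In model (\ref{eq:model}), $H_w(v;q)=G(\psi_q(Q_w(v))|v)$ and
\begin{equation}\label{eq:factor}
H_w(\cdot;q)-H_0(\cdot;q)=\gamma_{w,q}\,(A\psi_q)_w,
\end{equation}
where $\gamma_{w,q}(v)=\int_0^1 g\big(t\psi_q(Q_w(v))+(1-t)\psi_q(Q_0(v))\,\big|\,v\big)\dx t$. Both sides of (\ref{eq:factor}) vanish at $q=\varphi$.
\end{proposition}

At the truth, the sign of the residual is independent of the instrument given $V$. This is the restriction behind the identification results cited above. Equation (\ref{eq:factor}) adds that, away from the truth, the dependence is a linear function of $\psi_q$ times a multiplier. Factorizations of this kind are familiar in nonlinear inverse problems; see Hanke et al.\ (1995). Our multiplier is unknown and need not be close to one, but it is smooth, and this will be enough.

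\section{Independence estimator}\label{sec:est}
Let $|\cdot|$ be the maximum norm on $\R^d$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the norm of $L_2(I)^K$ or $L_2(I)$. On a box, let $C^s$ be the H\"older space with norm
\[
\|f\|_s=\max_{\alpha:\,\sum\alpha_l\le\lceil s\rceil-1}\|\partial^\alpha f\|_\infty+\max_{\alpha:\,\sum\alpha_l=\lceil s\rceil-1}\ \sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^{s-\lceil s\rceil+1}}.
\]
We write $\delta_n=n^{-1/2}$ and $\cQ=\{q\in C^s(\cZ):\|q\|_s\le L,\ q(z_0)=0\}$.

\subsection{Regularization in H\"older spaces}
Fix $z\in\cZ$. The estimator of $\varphi(z)$ is computed from a sample $(Y_i,Z_i,W_i)_{i=1}^n$ in four steps.

\begin{enumerate}
\item Let $\hat Q_{wl}$ be the empirical quantile function of the $l$-th regressor in the group $\{i:W_i=w\}$, and let $\hat A$ be the operator $A$ with $\hat Q$ in place of $Q$. Let $\hat V_i$ be the vector of coordinatewise ranks of $Z_i$ within its group, divided by the group size.

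\item Partition $I$ into cubes of side $h=1/\lceil n^{1/(2s)}\rceil$. Within each cube and each group, regress $\one_{\{Y_i\le q(Z_i)\}}$ on the polynomials in $\hat V_i$ of degree at most $\lceil s\rceil-1$. Call the fitted function $\hat H_w(\cdot;q)$.

\item Choose weights $\hat a\in L_2(I)^K$ that solve the convex problem
\begin{equation}\label{eq:weights}
\hat\omega_z=\min_a\big\{\hat B(a)+\delta_n\|a\|\big\},\qquad 
\hat B(a)=\sup_{\|\psi\|_s\le1}\big|\psi(z)-\psi(z_0)-\langle a,\hat A\psi\rangle\big|.
\end{equation}

\item With $e_k(v)=\exp(\mathrm{i}\pi k^\top v)$, let $\hat q$ minimize over $\cQ$ the statistic
\begin{equation}\label{eq:stat}
T_n(q)=\sum_{w=1}^K\sum_{k\in\Zz^d}(1+|k|)^{-s}\left|\int_I \hat a_w e_k\,\big\{\hat H_w(\cdot;q)-\hat H_0(\cdot;q)\big\}\dx v\right|,
\end{equation}
and put $\hat\varphi(z)=\hat q(z)$.
\end{enumerate}

The regression in Step 2 is heavily undersmoothed and serves only to put the groups on a common domain. The regularization takes place in Step 3. The sum over $k$ in Step 4 tests independence against all smooth multipliers at once, which removes the unknown $\gamma_{w,q}$ in (\ref{eq:factor}).

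A few conventions make the definition complete. For an empty group, set $\hat Q_w=z_0$ and $\hat H_w=0$, and use a generalized inverse in a singular regression. Since $\hat A\psi$ is a step function on a fixed grid given the group sizes, (\ref{eq:weights}) is a finite-dimensional problem, and we take its solution of smallest norm. Since $T_n$ takes finitely many values, we take its first minimizer in a fixed countable set $\cQ_0$ that is dense in $\cQ$ for the uniform norm.

\subsection{Risk of the estimator}
Fix $s>d$ and positive constants $L,M,c_0$.

\begin{assumption}\label{as:dgp}
(i) The observations are i.i.d.\ from model (\ref{eq:model}); (ii) $\Pr(W=w)\ge c_0$ for all $w$, and $V$ has a density with values in $[c_0,M]$ on $I$; (iii) $\|Q_{wl}\|_s\le M$ for all $w,l$.
\end{assumption}

Assumption~\ref{as:dgp} contains no relevance condition. The instrument may be weak or irrelevant, and the first stage may change with $n$.

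\begin{assumption}\label{as:smooth}
(i) $\|\varphi\|_s\le L$; (ii) on $\cZ\times[-L,L]$, $\|\Psi\|_s\le M$ and $\partial_y\Psi\ge c_0$; (iii) on $[-M,M]\times I$, $\|G\|_s\le M$, $\|g\|_s\le M$, and $g\ge c_0$.
\end{assumption}

Assumption~\ref{as:smooth} imposes smoothness and strict monotonicity on compact sets, and no moment conditions. The restriction $s>d$ is what makes the residual indicators a Donsker class in our argument. To keep the class nondegenerate, we take $M$ large and $c_0$ small enough for the following benchmark: $V$ and $W$ are uniform, and $Y=\varepsilon$ is standard normal and independent of them. We require that it satisfy Assumption~\ref{as:dgp} (ii), and Assumption~\ref{as:smooth} with strict inequalities.

Let $\cP(Q)$ be the set of models with first stage $Q$ that satisfy both assumptions. Define the minimax risk and the modulus of continuity by
\begin{align*}
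\cR_n(z;Q)&=\inf_{\tilde\varphi}\sup_{P\in\cP(Q)}\E_P|\tilde\varphi-\varphi(z)|,\\
\omega_z(\delta)&=\sup\big\{\psi(z)-\psi(z_0):\ \|\psi\|_s\le1,\ \|A\psi\|\le\delta\big\}.
\end{align*}
The infimum is over all estimators, including those that use $Q$.

\begin{theorem}\label{thm:main}
There are constants $0<c<C<\infty$, depending only on $(d,K,s,L,M,c_0,\cZ)$, such that for every $n$, every $z\in\cZ$, and every first stage satisfying Assumption~\ref{as:dgp} (iii),
\[
c\,\omega_z(n^{-1/2})\le\cR_n(z;Q)\le\sup_{P\in\cP(Q)}\E_P|\hat\varphi(z)-\varphi(z)|\le C\,\omega_z(n^{-1/2}).
\]
\end{theorem}

The estimator uses only $s$ and $L$, so knowledge of the first stage can improve the risk by at most a constant factor. The lower bound is proved with separable Gaussian models. Hence nonseparability also costs at most a constant factor. The theorem yields an exact condition for identification.

\begin{corollary}\label{cor:ident}
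The value $\varphi(z)$ is identified in $\cP(Q)$ if and only if $\omega_z(0)=0$. In that case $\hat\varphi(z)$ is consistent, uniformly over $\cP(Q)$.
\end{corollary}

\subsection{Confidence intervals}
The modulus depends on the unknown first stage, but the number $\hat\omega_z$ in (\ref{eq:weights}) is observed and can take its place.

\begin{corollary}\label{cor:ci}
There is a constant $C$, with the same dependence as in Theorem~\ref{thm:main}, such that for all $n$, $z$, $Q$, $P\in\cP(Q)$, and $\alpha\in(0,1)$,
\[
\Pr\big(|\hat\varphi(z)-\varphi(z)|\le C\hat\omega_z/\alpha\big)\ge1-\alpha\qquad\text{and}\qquad\E_P\,\hat\omega_z\le C\,\cR_n(z;Q).
\]
\end{corollary}

The resulting interval is conservative. It is valid whether or not the model is identified, and its expected length has the order of the minimax risk. In particular, the researcher need not decide whether any ratio of shifts is irrational.

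\section{How many values are enough?}\label{sec:values}
We now consider first stages of the form $Z=\mu(\beta_W+\eta)$, which include the linear and the log-linear specifications. The estimator is not told that the first stage has this form.

\begin{assumption}\label{as:location}
(i) $Q_w(v)=\mu(\beta_w+\nu(v))$ with $\beta_0=0$, where $\nu:I\to I$ and $\mu:[-1,2]^d\to\cZ$ are bijections that act coordinatewise, with $C^s$ components and positive derivatives; (ii) $\bar\beta=\sum_{w=1}^K|\beta_w|\le1/5$ and $z_0\in\mu(\cX)$, where $\cX=[2\bar\beta,1-2\bar\beta]^d$.
\end{assumption}

Condition (ii) says that the shifts are small relative to the support of $\eta=\nu(V)$. We stay away from the boundary of the support, since points near a corner may fail to be linked to the rest by any sequence of shifts. The object of interest is
\[
\cR_n^*=\sup_{z\in\mu(\cX)}\cR_n(z;Q).
\]

If the shifts do not span $\R^d$, a nonzero linear function is invariant under all of them. If $K=d$ and they span $\R^d$, every function that is periodic with respect to them is invariant. In both cases identification fails by Corollary~\ref{cor:ident}, so at least $d+2$ values are needed.

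Suppose then that $D=K-d\ge1$ and that, after relabeling, the matrix $\Gamma=(\beta_1,\dots,\beta_d)$ is invertible. Express the remaining shifts in this basis as $\theta_j=\Gamma^{-1}\beta_{d+j}$, and put
\[
\Delta(k)=\max_{1\le j\le D}\mathrm{dist}(k^\top\theta_j,\Zz),\qquad 
S(N)=\sum_{k\in\Zz^d:\ 0<|k|\le N}\Delta(k)^{-2}\in(0,\infty].
\]
We write $a_n\sim b_n$ when the ratio is bounded above and away from zero, and $a_n\lesssim b_n$ when it is bounded above.

\begin{theorem}\label{thm:location}
Suppose that Assumptions~\ref{as:dgp} (iii) and \ref{as:location} hold, $D\ge1$, and $\Gamma$ is invertible. Then
\[
\cR_n^*\sim\sup_{N\ge1}\ \min\left\{N^{-s},\sqrt{S(N)/n}\right\},
\]
where $N$ ranges over the integers and the constants do not depend on $n$ or on $\theta=(\theta_1,\dots,\theta_D)$.
\end{theorem}

The right side tends to zero if and only if $\Delta(k)>0$ for all $k\ne0$. This is an irrationality condition of the kind found by D'Haultf\oe uille and F\'evrier (2015). The rate depends on how small $\Delta(k)$ can be. Define
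\[
r_n=\begin{cases}
n^{-s/(2s+2d)}&\text{if the instrument has $d+2$ values }(D=1),\\
(\log n/n)^{s/(2s+d)}&\text{if it has $d+3$ values }(D=2),\\
n^{-s/(2s+d)}&\text{if it has $d+4$ or more values }(D\ge3).
\end{cases}
\]
Call $\theta$ \emph{badly approximable} if $\inf_{k\ne0}|k|^{d/D}\Delta(k)>0$. For every $d$ and $D$, such systems form a set of full Hausdorff dimension (Schmidt, 1969). For $d=D=1$, any quadratic irrational is an example.

\begin{corollary}\label{cor:rates}
Under the assumptions of Theorem~\ref{thm:location}, the following hold for $n\ge2$.
\begin{enumerate}
\item[(i)] For every $\theta$, $\cR_n^*\gtrsim r_n$.
\item[(ii)] If $\theta$ is badly approximable, then $\cR_n^*\sim r_n$.
\item[(iii)] For Lebesgue almost every $\theta$, $\cR_n^*\sim r_n$ if $D\ge3$, and $\cR_n^*\lesssim n^\epsilon r_n$ for every $\epsilon>0$ if $D\le2$.
\item[(iv)] For every positive sequence $\epsilon_n\to0$, there is a dense set of $\theta$ for which $\cR_n^*\to0$ but $\limsup_n\cR_n^*/\epsilon_n=\infty$.
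\end{enumerate}
\end{corollary}

The rate $n^{-s/(2s+d)}$ is the optimal pointwise rate of nonparametric regression with exogenous regressors (Stone, 1980). By (i) and (iii), $d+4$ values are necessary to reach it, and are almost always sufficient. By (iv), identification alone guarantees no rate at all. Part (ii) tells the designer of an experiment which shifts to aim for.

The number $d+4$ has a simple explanation. The first $d$ shifts determine $\varphi$ up to a periodic function. The other $D$ shifts measure its $k$-th Fourier coefficient with variance of order $\Delta(k)^{-2}/n$. For typical shifts, the average of $\Delta(k)^{-2}$ behaves like the integral of $|t|^{-2}$ near the origin of $\R^D$, which is finite exactly when $D\ge3$. The same integral decides whether the simple random walk on $\Zz^D$ is transient.

\section{Conclusions}\label{sec:concl}
We have characterized the minimax pointwise risk in nonseparable triangular models with a discrete instrument, and have shown that it is attained by inverting a residual independence statistic. For location first stages, identification through incommensurable shifts has real statistical content. It gives a polynomial rate for almost all shifts, and two values beyond the minimum needed for identification restore the exogenous rate.

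Several questions remain. We assume $s>d$ and take $s$ and $L$ as known. The criterion (\ref{eq:stat}) is not convex, as in quantile IV regression, and we have not studied its numerical minimization. It would also be useful to evaluate the modulus for nonlinear first stages, to which Theorem~\ref{thm:main} already applies.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}
{\Large\bf APPENDIX: ADDITIONAL RESULTS AND PROOFS}
\end{center}

\paragraph{Notation.} Implicit constants depend only on $(d,K,s,L,M,c_0,\cZ)$, except in the proofs for Section~\ref{sec:values}, where further dependence is indicated. We write $\cD$ for the $\sigma$-field generated by $(Z_i,W_i)_{i=1}^n$. The following standard facts about H\"older spaces on boxes, with $s>1$, are used throughout.
\begin{enumerate}
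\item[(H1)] Bounded sets of $C^s$ are preserved by products, by compositions, and by taking reciprocals of functions bounded away from zero.
\item[(H2)] A ball of $C^s(\cZ)$ is compact in the uniform norm, and the logarithm of its covering number at radius $\epsilon$ is $O(\epsilon^{-d/s})$; see van der Vaart and Wellner (1996), Theorem 2.7.1.
\item[(H3)] Every $f\in C^s(I)$ has an extension of period $2$ in each coordinate with comparable norm. Hence, for $s>d$, $f=\sum_kc_ke_k$ with $|c_k|\lesssim\|f\|_s(1+|k|)^{-s}$.
\item[(H4)] For $f\in C^s(I)$ and $N\ge1$, $\|f\|_\infty\lesssim N^{-s}\|f\|_s+N^{d/2}\|f\|$. This follows from a Taylor expansion on a cube of side $1/N$.
\item[(H5)] Let $\lambda:\R^d\to[0,1]$ be smooth, supported in $[-1,1]^d$, and equal to one near zero. Multiplying the Fourier coefficients of a periodic $f\in C^s$ by $\lambda(k/N)$ changes $f$ by $O(N^{-s}\|f\|_s)$ in the uniform norm.
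\end{enumerate}

\section{Weighted empirical process of residuals}
This section proves the maximal inequality behind the upper bound. It is a weighted version of the Donsker property of residual indicators used by Akritas and Van Keilegom (2001) and Babii and Florens (2017). The proof is a chaining argument with truncation, as in Ossiander (1987).

\begin{theorem}\label{thm:maximal}
Let $s>d$ and $z_1,\dots,z_n\in\cZ$. Let $Y_1,\dots,Y_n$ be independent, with distribution functions $F_i$ that are Lipschitz on $[-L,L]$ with constant $\Lambda$. Put $\xi_i(q)=\one_{\{Y_i\le q(z_i)\}}-F_i(q(z_i))$. For every countable $\cQ'\subset\cQ$ and all complex numbers $b_1,\dots,b_n$,
\[
\E\sup_{q\in\cQ'}\Big|\sum_ib_i\xi_i(q)\Big|\le C\Big(\sum_i|b_i|^2\Big)^{1/2},
\]
where $C$ depends only on $(d,s,L,\Lambda,\cZ)$.
\end{theorem}

\begin{proof}
By splitting the sum and rescaling, we may assume that $b_i>0$ and $\sum_ib_i^2=1$. By (H2), there are nested partitions of $\cQ$, indexed by $j\ge0$, whose cells have uniform diameter at most $2L4^{-j}$. The partition at level $0$ is trivial, and the one at level $j$ has at most $e^{N_j}$ cells, where $N_j=C_14^{jd/s}\ge1$. Let $q_j^-$ and $q_j^+$ be the pointwise infimum and supremum of the cell that contains $q$. They take values in $[-L,L]$, and $q^-_{j-1}\le q_j^-\le q\le q_j^+$.

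Put $t_j=2^{-j}N_j^{-1/2}$, $J_0=\{1,\dots,n\}$, and $J_j=\{i:b_i\le t_j\}$ for $j\ge1$. These sets decrease and are eventually empty, so
\begin{align*}
\sum_ib_i\xi_i(q)=\sum_ib_i\xi_i(q_0^-)&+\sum_{j\ge1}\sum_{i\in J_j}b_i\{\xi_i(q_j^-)-\xi_i(q_{j-1}^-)\}\\
&+\sum_{j\ge0}\sum_{i\in J_j\setminus J_{j+1}}b_i\{\xi_i(q)-\xi_i(q_j^-)\}.
\end{align*}
By monotonicity of the indicators and the Lipschitz condition,
\[
|\xi_i(q)-\xi_i(q_j^-)|\le\xi_i(q_j^+)-\xi_i(q_j^-)+4L\Lambda4^{-j}.
\]
Since $\sum_{i\notin J_{j+1}}b_i\le1/t_{j+1}$, the last term contributes $O(4^{-j}/t_{j+1})=O(2^{-j}N_j^{1/2})$ at level $j$.

What remains are centered sums that depend on $q$ only through its cell. At level $0$ there are two of them, each with variance at most one. At level $j\ge1$ there are at most $2e^{N_j}$. Each has variance $O(4^{-j})$ and independent terms bounded by $t_j$. By Bernstein's inequality and the associated maximal inequality (van der Vaart and Wellner, 1996, Lemmas 2.2.9 and 2.2.10), the expected maximum of their absolute values is
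\[
O\big(2^{-j}N_j^{1/2}+t_jN_j\big)=O\big(2^{-j(1-d/s)}\big).
\]
These bounds are summable because $s>d$.
\end{proof}

\section{Proofs of main results}
\begin{proof}[Proof of Proposition~\ref{prop:factor}]
The events $\{Y\le q(Z)\}$ and $\{\varepsilon\le\psi_q(Z)\}$ coincide. Given $V=v$ and $W=w$, we have $Z=Q_w(v)$, and $\varepsilon$ has distribution function $G(\cdot|v)$. This gives the formula for $H_w$. Equation (\ref{eq:factor}) follows by integrating $g(\cdot|v)$ from $\psi_q(Q_0(v))$ to $\psi_q(Q_w(v))$. Finally, $\psi_\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim is trivial for $z=z_0$, so let $z\ne z_0$.

\emph{Lower bound.} Choose $\psi$ with $\|\psi\|_s\le1$, $\|A\psi\|\le\delta_n$, and $\psi(z)-\psi(z_0)\ge\omega_z(\delta_n)/2$. Put $\tilde\psi=\psi-\psi(z_0)$. Let $V$ and $W$ be uniform, let $U$ be standard normal, and let the three be independent. For $t\in[0,1]$, define the model $P_t$ by
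\[
\Phi(x,e)=e+t\tilde\psi(x),\qquad\varepsilon=U-t\tilde\psi(Q_0(V)).
\]
The model $P_0$ is the benchmark. By (H1), the functions $\varphi,\Psi,G,g$ of $P_t$ differ from those of $P_0$ by $O(t)$ in the norms of Assumption~\ref{as:smooth}, and $\partial_y\Psi=1$. Hence $P_t\in\cP(Q)$ for a constant $t>0$ that does not depend on $n$, $z$, or $Q$.

Under $P_t$, we have $Y=U+t(A\psi)_W(V)$, where $(A\psi)_0=0$. The law of $(Z,W)$ does not depend on $t$. The Kullback--Leibler divergence between the laws of the sample under $P_t$ and $P_0$ is therefore at most $nt^2\|A\psi\|^2/2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Consequently, every estimator satisfies
\[
\E_{P_0}|\tilde\varphi|+\E_{P_t}|\tilde\varphi-t\tilde\psi(z)|\ge t\tilde\psi(z)/2\ge t\,\omega_z(\delta_n)/4.
\]

\emph{Upper bound, step 1: a deterministic inequality.} Let $q\in\cQ$. By Assumption~\ref{as:smooth}, $|\psi_q|\le M$ and $\gamma_{w,q}\ge c_0$. By (H1),
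\begin{equation}\label{eq:norms}
\|\psi_q\|_s+\|H_w(\cdot;q)\|_s+\|1/\gamma_{w,q}\|_s\lesssim1.
\end{equation}
Moreover, $\psi_q(z_0)=0$, and $|\psi_q(z)|\ge c_0|q(z)-\varphi(z)|$ because $\Psi(z,\varphi(z))=0$.

Let $\bar T_n(q)$ be the expression (\ref{eq:stat}) with $H_0,\dots,H_K$ in place of $\hat H_0,\dots,\hat H_K$, and with the same weights $\hat a$. Expanding $1/\gamma_{w,q}$ by (H3) and using (\ref{eq:factor}), we obtain
\[
|\langle\hat a,A\psi_q\rangle|\le\sum_{w=1}^K\left|\int_I\frac{\hat a_w\{H_w(\cdot;q)-H_0(\cdot;q)\}}{\gamma_{w,q}}\dx v\right|\lesssim\bar T_n(q).
\]
Let $\rho$ be the first-stage error defined in Lemma~\ref{lem:smoother}. By the definition of $\hat B$ and part (i) of that lemma,
\begin{align*}
c_0|q(z)-\varphi(z)|&\le\hat B(\hat a)\|\psi_q\|_s+|\langle\hat a,(\hat A-A)\psi_q\rangle|+|\langle\hat a,A\psi_q\rangle|\\
&\lesssim\hat B(\hat a)+\rho\|\hat a\|+\bar T_n(q).
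\end{align*}

Put $\Xi=\sup_{q\in\cQ_0\cup\{\varphi\}}|T_n(q)-\bar T_n(q)|$. Almost surely, $Y_i\ne\varphi(Z_i)$ for all $i$. Some element of $\cQ_0$ then has the same residual signs as $\varphi$, so $T_n(\hat q)\le T_n(\varphi)$. Since $\bar T_n(\varphi)=0$, it follows that $\bar T_n(\hat q)\le2\Xi$. Therefore
\begin{equation}\label{eq:basic}
|\hat\varphi(z)-\varphi(z)|\lesssim\hat B(\hat a)+\rho\|\hat a\|+\Xi.
\end{equation}

\emph{Step 2: the fluctuation $\Xi$.} We condition on $\cD$ and work on the event $\cE$ of Lemma~\ref{lem:smoother}. The weights $\hat a$ and the vectors $V_i$ are then fixed. The $Y_i$ are independent, with distribution functions $y\mapsto G(\Psi(Z_i,y)|V_i)$ that are Lipschitz on $[-L,L]$ with constant $M^2$.

Fix $w$, $k$, and a group $w'\in\{0,w\}$. Put $u=\hat a_we_k$ and $b_i=\int u\ell_i\,\dx v$, where $\ell_i$ are the regression weights of Lemma~\ref{lem:smoother}. With sums taken over $\{i:W_i=w'\}$,
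\begin{align*}
\int u\{\hat H_{w'}(\cdot;q)-H_{w'}(\cdot;q)\}\dx v&=\sum_ib_i\big\{\one_{\{Y_i\le q(Z_i)\}}-H_{w'}(V_i;q)\big\}\\
&\quad+\int u\Big\{\sum_i\ell_iH_{w'}(V_i;q)-H_{w'}(\cdot;q)\Big\}\dx v.
\end{align*}
By Theorem~\ref{thm:maximal} and Lemma~\ref{lem:smoother} (ii), the supremum over $q$ of the absolute value of the first term has conditional expectation $O(\delta_n\|\hat a\|)$. By (\ref{eq:norms}) and the same lemma, the second term is $O((\rho+\delta_n)\|\hat a\|)$ uniformly in $q$. Neither bound depends on $k$, and $\sum_k(1+|k|)^{-s}<\infty$. Hence $\E[\Xi|\cD]\lesssim(\rho+\delta_n)\|\hat a\|$ on $\cE$.

\emph{Step 3: conclusion.} By (\ref{eq:basic}) and (\ref{eq:weights}), on $\cE$,
\[
\E\big[|\hat\varphi(z)-\varphi(z)|\,\big|\,\cD\big]\lesssim(1+\rho/\delta_n)\,\hat\omega_z.
\]
Off $\cE$, we use that $\hat q$ and $\varphi$ are Lipschitz and vanish at $z_0$. By Lemma~\ref{lem:duality}, this gives $|\hat\varphi(z)-\varphi(z)|\lesssim|z-z_0|\lesssim\hat\omega_z/\delta_n$. In all cases,
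\begin{equation}\label{eq:conditional}
\E\big[|\hat\varphi(z)-\varphi(z)|\,\big|\,\cD\big]\lesssim(1+\rho/\delta_n)\,\hat\omega_z+|z-z_0|\one_{\cE^c}.
\end{equation}
Lemma~\ref{lem:duality} also gives $\hat\omega_z\lesssim(1+\rho/\delta_n)\omega_z(\delta_n)$ and $|z-z_0|\delta_n\lesssim\omega_z(\delta_n)$. Since $\E\rho^2\lesssim\delta_n^2$ and $\Pr(\cE^c)\lesssim\delta_n$, taking expectations in (\ref{eq:conditional}) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ident}]
If $\omega_z(0)>0$, repeat the construction of the lower bound with $A\psi=0$. The models $P_0$ and $P_t$ then give the same law of the observables and different values of $\varphi(z)$. Conversely, $A$ is continuous for the uniform norm, so (H2) implies that $\omega_z(\delta)\to\omega_z(0)$ as $\delta\to0$. If $\omega_z(0)=0$, Theorem~\ref{thm:main} gives uniform consistency, which implies identification.
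\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
Let $z\ne z_0$. Divide (\ref{eq:conditional}) by $\hat\omega_z$, which is $\cD$-measurable and bounded below by a multiple of $|z-z_0|\delta_n$. Taking expectations gives $\E[|\hat\varphi(z)-\varphi(z)|/\hat\omega_z]\lesssim1$, and Markov's inequality proves the first claim. The second follows from Lemma~\ref{lem:duality}, the bound $\E\rho\lesssim\delta_n$, and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
Constants may now depend also on $\mu$, $\nu$, and $\Gamma$. Composition with $\mu$ is an isomorphism of H\"older spaces, and the Jacobian of $\nu$ is bounded above and away from zero. Changing either constraint in the modulus by a constant factor changes the modulus by at most a constant factor. We may therefore take $\mu$ and $\nu$ to be identity maps, so that
\[
(A\psi)_w(x)=\psi(x+\beta_w)-\psi(x),\qquad x\in I.
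\]
Put $m(\delta)=\sup_{N\ge1}\min\{N^{-s},\delta\sqrt{S(N)}\}$. By Theorem~\ref{thm:main}, it suffices to show that $\sup_{z\in\cX}\omega_z(\delta)\sim m(\delta)$ for $\delta\in(0,1]$.

We use two geometric facts. First, $|\Gamma y|\le\bar\beta|y|$ for all $y$. Second, $\cX$ has side $1-4\bar\beta\ge\bar\beta$, so it contains a translate of the cell $\Gamma[0,1]^d$.

\emph{Step 1: lower bound.} Fix $N\ge1$ with $S(N)<\infty$, and define
\[
f(y)=\frac1{S(N)}\sum_{0<|k|\le N}\Delta(k)^{-2}\cos(2\pi k^\top y).
\]
This function has period one in each coordinate and mean zero, with $f(0)=1$ and $\|f\|_s\lesssim N^s$. Since $|e^{2\pi\mathrm{i}t}-1|\sim\mathrm{dist}(t,\Zz)$, Parseval's identity gives
\[
\|f(\cdot+\theta_j)-f\|^2\lesssim S(N)^{-2}\sum_{0<|k|\le N}\Delta(k)^{-2}=1/S(N).
\]
For a small constant $c>0$, put
\[
\psi(x)=-c\min\{N^{-s},\delta\sqrt{S(N)}\}\,f(\Gamma^{-1}(x-z_0)).
\]
Then $\|\psi\|_s\le1$, $(A\psi)_w=0$ for $w\le d$, and $\|A\psi\|\le\delta$. The set $\cX$ contains a period cell, so some $z\in\cX$ has $f(\Gamma^{-1}(z-z_0))\le0$. At this point $\omega_z(\delta)\ge c\min\{N^{-s},\delta\sqrt{S(N)}\}$.

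If $S(N)=\infty$, take $f(y)=\cos(2\pi k^\top y)$ with $0<|k|\le N$ and $\Delta(k)=0$. The same argument gives $\omega_z(\delta)\ge cN^{-s}$. Hence $\sup_{z\in\cX}\omega_z(\delta)\gtrsim m(\delta)$.

\emph{Step 2: reduction to a periodic function.} Let $\|\psi\|_s\le1$ and $\|A\psi\|\le\delta$. Choose a smooth $\chi_0\ge0$ supported in $[-1,1]^d$ with $\sum_{k\in\Zz^d}\chi_0(\cdot+k)=1$. Put $\chi(x)=\chi_0(\Gamma^{-1}(x-z_0))$ and
\[
p(x)=\sum_{k\in\Zz^d}(\chi\psi)(x+\Gamma k).
\]
The support of $\chi$ lies in $\cX'=[\bar\beta,1-\bar\beta]^d$. The function $p$ is periodic with respect to $\Gamma\Zz^d$, and $\|p\|_s\lesssim1$. For $x\in\cX'$,
\[
p(x)-\psi(x)=\sum_k\chi(x+\Gamma k)\{\psi(x+\Gamma k)-\psi(x)\}.
\]

Consider a nonzero term of this sum. Both $x$ and $x+\Gamma k$ lie in $\cX'$, and $k$ belongs to a fixed finite set. There is a path of unit coordinate steps in $\Zz^d$ from $0$ to $k$ that stays within distance one of the segment $[0,k]$: follow the integer parts of $tk$ for $t\in[0,1]$, changing one coordinate at a time. Its image under $y\mapsto x+\Gamma y$ stays within distance $\bar\beta$ of the convex set $\cX'$, and hence in $I$. Telescoping along this path writes $\psi(x+\Gamma k)-\psi(x)$ as a sum of boundedly many terms $\pm(A\psi)_w(x+\Gamma k')$, with $w\le d$, $x+\Gamma k'\in I$, and $k'$ in a fixed finite set. It follows that
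\begin{equation}\label{eq:periodic}
\|p-\psi\|_{L_2(\cX')}\lesssim\delta,\qquad
\sup_{\cX'}|p-\psi|\lesssim\max_w\|(A\psi)_w\|_\infty\lesssim N^{-s}+\delta N^{d/2}
\end{equation}
for every $N\ge1$, where the last inequality is (H4).

\emph{Step 3: the periodic part.} For $x\in\cX$, both $x$ and $x+\beta_{d+j}$ lie in $\cX'$. By (\ref{eq:periodic}) and $\|A\psi\|\le\delta$,
\[
\|p(\cdot+\beta_{d+j})-p\|_{L_2(\cX)}\lesssim\delta,\qquad j=1,\dots,D.
\]
Let $c_k$ be the Fourier coefficients of $y\mapsto p(\Gamma y)$ on the unit torus. Since $\cX$ contains a period cell, Parseval's identity gives $\sum_k|c_k|^2\Delta(k)^2\lesssim\delta^2$. By (H5) and the Cauchy--Schwarz inequality,
\[
\sup p-\inf p\lesssim N^{-s}+\sum_{0<|k|\le N}|c_k|\lesssim N^{-s}+\delta\sqrt{S(N)}.
\]
We have $S(N)\ge N^d$, because $\Delta\le1/2$. Together with (\ref{eq:periodic}), this yields
\[
\sup_{z\in\cX}\omega_z(\delta)\lesssim(N+1)^{-s}+\delta\sqrt{S(N)}
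\]
for $N\ge1$. With the convention $S(0)=0$, the bound also holds for $N=0$.

Take the largest $N\ge1$ with $N^{-s}>m(\delta)$, or $N=0$ if there is none. Then $(N+1)^{-s}\le m(\delta)$. The definition of $m$ forces $\delta\sqrt{S(N)}\le m(\delta)$. Hence $\sup_{z\in\cX}\omega_z(\delta)\lesssim m(\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Let $\sigma_D(N)$ be as in Lemma~\ref{lem:sums}. Balancing $N^{-s}$ against $\sqrt{\sigma_D(N)/n}$ gives $r_n$. Thus (i) follows from Theorem~\ref{thm:location} and Lemma~\ref{lem:sums} (i). Part (ii) follows from Lemma~\ref{lem:sums} (ii) with $\tau=d/D$.

For (iii), let $\theta$ be uniform on $[0,1]^{dD}$. For $k\ne0$, the vector $(k^\top\theta_j)_{j\le D}$ is uniform modulo one, so $\Pr(\Delta(k)<|k|^{-\tau})\le(2|k|^{-\tau})^D$. These probabilities are summable over $k$ when $\tau>d/D$. By the Borel--Cantelli lemma and periodicity in $\theta$, almost every $\theta$ satisfies the condition of Lemma~\ref{lem:sums} (ii) for every $\tau>d/D$. If $D\ge3$, choose $\tau<d/2$, which gives $S(N)\lesssim N^d$. If $D\le2$, we obtain $\cR_n^*\lesssim n^{-s/(2s+2\tau)}$ with $\tau$ arbitrarily close to $d/D$.

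For (iv), write $m_\theta$ for the function $m$ of the previous proof. It is lower semicontinuous in $\theta$, and $\inf_{\delta>0}m_\theta(\delta)>0$ when $\theta$ is rational. Hence the set
\[
\{\theta:\ m_\theta(\delta_n)>j\epsilon_n\text{ for some }n\ge j\}
\]
is open and dense for each $j\ge1$. So is $\{\theta:\Delta(k)>0\}$ for each $k\ne0$. By Baire's theorem, the intersection of all these sets is dense. Its elements have the stated property by Theorem~\ref{thm:location}.
\end{proof}

\section{Auxiliary technical results}
Let $\hat F_{wl}$ be the empirical distribution function of $\{V_{il}:W_i=w\}$. Put $\rho=\max_{w,l}\sup_{t\in[0,1]}|\hat F_{wl}(t)-t|$, with $\rho=1$ if some group is empty.

\begin{lemma}\label{lem:smoother}
Suppose that Assumption~\ref{as:dgp} holds and $s>d$.
\begin{enumerate}
\item[(i)] $\E\rho^2\lesssim1/n$, $\max_i|\hat V_i-V_i|\le\rho$, and $\|(\hat A-A)\psi\|\lesssim\rho\|\psi\|_s$.
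\item[(ii)] There is an event $\cE\in\cD$ with $\Pr(\cE^c)\lesssim\delta_n$ on which
\[
\hat H_w(v;q)=\sum_{i:W_i=w}\ell_i(v)\one_{\{Y_i\le q(Z_i)\}},
\]
where the $\ell_i$ are $\cD$-measurable and, for all $f\in C^s(I)$ and $u\in L_2(I)$,
\[
\Big\|\sum_{i:W_i=w}\ell_if(V_i)-f\Big\|_\infty\lesssim(\rho+\delta_n)\|f\|_s,\qquad
\sum_{i:W_i=w}\Big|\int u\ell_i\,\dx v\Big|^2\lesssim\frac{\|u\|^2}n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Chernoff's bound, all groups have at least $c_0n/2$ observations, except with exponentially small probability. Conditionally on the $W_i$, the Dvoretzky--Kiefer--Wolfowitz inequality then applies in each group. This gives, for some $c>0$,
\begin{equation}\label{eq:dkw}
\Pr(\rho\ge x)\lesssim\exp(-cnx^2),\qquad 0\le x\le1,
\end{equation}
and hence $\E\rho^2\lesssim1/n$. By strict monotonicity, $\hat V_{il}=\hat F_{wl}(V_{il})$ when $W_i=w$, and $\hat Q_{wl}=Q_{wl}\circ\hat F_{wl}^{-1}$. The empirical quantile function $\hat F_{wl}^{-1}$ is also within $\rho$ of the identity. The remaining claims follow because $Q_{wl}$ and $\psi$ are Lipschitz.

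(ii) By equivalence of norms on polynomials, there is an integer $n_0=n_0(d,s)$ with the following property. If a cube is divided into $n_0^d$ equal subcubes, then every polynomial of degree at most $\lceil s\rceil-1$ is, in absolute value, at least half of its maximum over the cube throughout some subcube.

Let $\cE$ be the event that $\rho<h/(4n_0)$ and that, for every group and every cube of the partition:
\begin{itemize}
\item the concentric half of each subcube contains at least $c_1nh^d$ of the $V_i$;
\item the concentric cube of side $3h$ contains at most $C_1nh^d$ of the $V_i$.
\end{itemize}
We have $nh^2\gtrsim n^{1-1/s}$ and $nh^d\gtrsim n^{1/2}$. For suitable constants $c_1$ and $C_1$, (\ref{eq:dkw}), Chernoff's bound, and a union bound show that $\Pr(\cE^c)$ decreases faster than any power of $n$.

On $\cE$, each subcube contains at least $c_1nh^d$ of the $\hat V_i$ of each group, and each cube contains at most $C_1nh^d$. The Gram matrix of the monomials, rescaled to the cube, therefore has smallest eigenvalue at least a multiple of $nh^d$. Consequently, the least squares weights $\ell_i(v)$ vanish unless $v$ and $\hat V_i$ lie in the same cube, and they satisfy
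\[
|\ell_i(v)|\lesssim(nh^d)^{-1},\qquad\sum_{i:W_i=w}|\ell_i(v)|\lesssim1.
\]
They also reproduce polynomials of degree at most $\lceil s\rceil-1$.

Replacing $f(V_i)$ by $f(\hat V_i)$ costs $O(\rho\|f\|_s)$. Replacing $f(\hat V_i)$ by the Taylor polynomial of $f$ at $v$ costs $O(h^s\|f\|_s)$, and $h^s\le\delta_n$. This proves the first bound. For the second, the Cauchy--Schwarz inequality shows that the observations in a cube $\mathcal C$ contribute at most a constant times
\[
nh^d\cdot(nh^d)^{-2}\cdot h^d\int_{\mathcal C}|u|^2\dx v=\frac1n\int_{\mathcal C}|u|^2\dx v.
\]
Summing over the cubes completes the proof.
\end{proof}

\begin{lemma}\label{lem:duality}
The minimum in (\ref{eq:weights}) is attained, and
\[
\hat\omega_z=\sup\{\psi(z)-\psi(z_0):\ \|\psi\|_s\le1,\ \|\hat A\psi\|\le\delta_n\}.
\]
Moreover, $\min\{\hat\omega_z,\omega_z(\delta_n)\}\gtrsim|z-z_0|\delta_n$ and $\hat\omega_z\lesssim(1+\rho/\delta_n)\,\omega_z(\delta_n)$.
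\end{lemma}

\begin{proof}
Call the supremum $\omega^*$. For every $a$, we have $\omega^*\le\hat B(a)+\delta_n\|a\|$. For the converse, equip $C^s(\cZ)\times L_2(I)^K$ with the norm $\max\{\|\psi\|_s,\|b\|/\delta_n\}$. On the graph of $\hat A$, the functional $(\psi,\hat A\psi)\mapsto\psi(z)-\psi(z_0)$ has norm $\omega^*$. By the Hahn--Banach theorem, it extends to a functional $(\psi,b)\mapsto\lambda(\psi)+\langle a,b\rangle$ with $\|\lambda\|_{\mathrm{op}}+\delta_n\|a\|=\omega^*$. Restricting to the graph shows that $\|\lambda\|_{\mathrm{op}}=\hat B(a)$.

The lower bounds follow by taking $\psi(x)=\pm c\delta_n(x_l-z_{0l})$, where $l$ maximizes $|z_l-z_{0l}|$ and $c$ is a small constant. Finally, Lemma~\ref{lem:smoother} (i) gives $\hat\omega_z\le\omega_z(\delta_n+C\rho)$, and $\omega_z(t\delta)\le t\,\omega_z(\delta)$ for $t\ge1$ by rescaling $\psi$.
\end{proof}

\begin{lemma}\label{lem:sums}
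Let $N\ge2$. Put $\sigma_1(N)=N^{2d}$, $\sigma_2(N)=N^d\log N$, and $\sigma_D(N)=N^d$ for $D\ge3$.
\begin{enumerate}
\item[(i)] For every $\theta$, $S(N)\gtrsim\sigma_D(N)$.
\item[(ii)] Suppose that $\Delta(k)\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\ne0$. Then, with constants that depend also on $(c,\tau)$,
\[
S(N)\lesssim\begin{cases}N^{2\tau}&\text{if }\tau>d/2,\\ N^d\log N&\text{if }\tau=d/2,\\ N^d&\text{if }\tau<d/2.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N(t)=\#\{k:0<|k|\le N,\ \Delta(k)\le t\}$. Below, $t$ ranges over $\{1,1/2,1/4,\dots\}$. Summing a geometric series for each $k$ shows that
\[
S(N)\sim\sum_tt^{-2}\mathcal N(t).
\]

(i) Divide $[0,1)^D$ into $t^{-D}$ cubes of side $t$. One of them contains at least $N^dt^D$ of the points $(k^\top\theta_j)_{j\le D}$ modulo one, indexed by $k\in\{0,\dots,N\}^d$. Subtracting one of these indices from the others gives $\mathcal N(t)\ge N^dt^D-1$. Hence
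\[
S(N)\gtrsim N^d\sum_{t:\ t^D\ge2N^{-d}}t^{D-2}\sim\sigma_D(N).
\]

(ii) We have $\mathcal N(t)=0$ for $t<cN^{-\tau}$. If $k\ne k'$ are both counted in $\mathcal N(t)$, then $\Delta(k-k')\le2t$, so $|k-k'|\ge(c/2t)^{1/\tau}$. A packing argument gives $\mathcal N(t)\lesssim(1+Nt^{1/\tau})^d$, which is $O(N^dt^{d/\tau})$ for $t\ge cN^{-\tau}$. Therefore
\[
S(N)\lesssim N^d\sum_{t\ge cN^{-\tau}}t^{d/\tau-2},
\]
and the three cases follow.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Akritas, M. G., and I. Van Keilegom (2001): ``Non-parametric estimation of the residual distribution,'' \emph{Scandinavian Journal of Statistics}, 28, 549--567.

Armstrong, T. B., and M. Koles\'ar (2018): ``Optimal inference in a class of regression models,'' \emph{Econometrica}, 86, 655--683.

Babii, A., and J.-P. Florens (2017): ``Are unobservables separable?'' arXiv:1705.01654.

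Centorrino, S., F. F\`eve, and J.-P. Florens (2019): ``Nonparametric instrumental regressions with (potentially discrete) instruments independent of the error term,'' arXiv:1905.07812.

Darolles, S., Y. Fan, J.-P. Florens, and E. Renault (2011): ``Nonparametric instrumental regression,'' \emph{Econometrica}, 79, 1541--1565.

De Canditiis, D., and M. Pensky (2006): ``Simultaneous wavelet deconvolution in periodic setting,'' \emph{Scandinavian Journal of Statistics}, 33, 293--306.

D'Haultf\oe uille, X., and P. F\'evrier (2015): ``Identification of nonseparable triangular models with discrete instruments,'' \emph{Econometrica}, 83, 1199--1210, and supplement.

Donoho, D. L. (1994): ``Statistical estimation and optimal recovery,'' \emph{Annals of Statistics}, 22, 238--270.

Dunker, F., J.-P. Florens, T. Hohage, J. Johannes, and E. Mammen (2014): ``Iterative estimation of solutions to noisy nonlinear operator equations in nonparametric instrumental regression,'' \emph{Journal of Econometrics}, 178, 444--455.

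Hanke, M., A. Neubauer, and O. Scherzer (1995): ``A convergence analysis of the Landweber iteration for nonlinear ill-posed problems,'' \emph{Numerische Mathematik}, 72, 21--37.

Imbens, G. W., and W. K. Newey (2009): ``Identification and estimation of triangular simultaneous equations models without additivity,'' \emph{Econometrica}, 77, 1481--1512.

Ishihara, T. (2019): ``Partial identification of nonseparable models using binary instruments,'' arXiv:1707.04405.

Johnstone, I. M., and M. Raimondo (2004): ``Periodic boxcar deconvolution and Diophantine approximation,'' \emph{Annals of Statistics}, 32, 1781--1804.

Manski, C. F. (1983): ``Closest empirical distribution estimation,'' \emph{Econometrica}, 51, 305--319.

Matzkin, R. L. (2003): ``Nonparametric estimation of nonadditive random functions,'' \emph{Econometrica}, 71, 1339--1375.

Newey, W. K., and J. L. Powell (2003): ``Instrumental variable estimation of nonparametric models,'' \emph{Econometrica}, 71, 1565--1578.

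Newey, W. K., and S. Stouli (2021): ``Control variables, discrete instruments, and identification of structural functions,'' \emph{Journal of Econometrics}, 222, 73--88.

Ossiander, M. (1987): ``A central limit theorem under metric entropy with $L_2$ bracketing,'' \emph{Annals of Probability}, 15, 897--919.

Schmidt, W. M. (1969): ``Badly approximable systems of linear forms,'' \emph{Journal of Number Theory}, 1, 139--154.

Stone, C. J. (1980): ``Optimal rates of convergence for nonparametric estimators,'' \emph{Annals of Statistics}, 8, 1348--1360.

Sunada, K. (2026): ``Closed-form estimation and uniform inference in additively separable triangular models with a nonseparable first stage,'' arXiv:2608.22605.

Torgovitsky, A. (2015): ``Identification of nonseparable models using instruments with small support,'' \emph{Econometrica}, 83, 1185--1197.

Torgovitsky, A. (2017): ``Minimum distance from independence estimation of nonseparable instrumental variables models,'' \emph{Journal of Econometrics}, 199, 35--48.

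van der Vaart, A. W., and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}. Springer.

\endgroup
\end{document}
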